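# An elementary proof of Roldán's theorem on hyperbolic sets and homological entropy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $f$ be a $C^1$ partially hyperbolic diffeomorphism of $\mathbb T^d$ with one-dimensional center, connected to a linear Anosov map through such diffeomorphisms. Roldán proved that the ergodic measures of $f$ with large entropy are hyperbolic, and that hyperbolic sets of the correct index approximate its homological entropy. We prove both statements by a packing argument in a flat torus and a compactness argument. The proof uses no invariant manifolds, no volume growth theorem and no horseshoe theorem.

## 1. The theorem and what is new

A $C^1$ diffeomorphism $g$ of $\mathbb T^d$ is *partially hyperbolic* if there are a continuous invariant splitting $E^{ss}_g\oplus E^c_g\oplus E^{uu}_g$ and an integer $N\ge1$ such that
$$|Dg^Nv^{ss}|<|Dg^Nv^{c}|<|Dg^Nv^{uu}|,\qquad |Dg^Nv^{ss}|<1<|Dg^Nv^{uu}|$$
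for all unit vectors $v^\sigma\in E^\sigma_g$ based at a common point.

Fix a hyperbolic matrix $A\in SL(d,\mathbb Z)$ with such a splitting into linear subspaces, with $\dim E^c_A=1$. We use the following notation.

- $\lambda^c_A\neq0$ is the logarithm of the modulus of the center eigenvalue.
- $u$ is the dimension of the whole unstable space of $A$. This space contains $E^c_A$ when $\lambda^c_A>0$.
- $h(A)$ is the sum of $\log|\alpha|$ over the eigenvalues with $|\alpha|>1$, counted with multiplicity.
- $\mathsf{PH}^0_A$ is the connected component of $A$ in the $C^1$ space of partially hyperbolic diffeomorphisms that are isotopic to $A$ and have the same bundle dimensions.
- $h_H(f)=\max_k\log\operatorname{sp}(f_{*,k})$, where $f_{*,k}$ is the action on $H_k(\mathbb T^d;\mathbb R)$.

The *index* of a hyperbolic ergodic measure is its number of positive Lyapunov exponents, counted with multiplicity.

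**Theorem** (Roldán [R, Theorem A]). *Let $f\in\mathsf{PH}^0_A$.*

1. *Let $0<\varepsilon_0<|\lambda^c_A|$. Every ergodic measure $\mu$ with $h_\mu(f)>h(A)-\varepsilon_0$ is hyperbolic of index $u$.*
2. *We have $h_H(f)=\log\operatorname{sp}(f_{*,u})$. For every $\varepsilon>0$ there is a hyperbolic set $\Lambda$, with unstable bundle of dimension $u$, such that $h_{top}(f|\Lambda)\ge\log\operatorname{sp}(f_{*,u})-\varepsilon$.*

### Earlier work

Ures [U] proved that the measure of maximal entropy is hyperbolic for absolutely partially hyperbolic $C^{1+\alpha}$ diffeomorphisms of $\mathbb T^3$ homotopic to $A$. See [VY] for further results on $\mathbb T^3$.

For the theorem above, Roldán constructs a closed form that is nondegenerate on $E^{uu}_f$. He then invokes four theorems:

- the theorem of Fisher, Potrie and Sambarino on the measure of maximal entropy, which rests on dynamical coherence [FPS];
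- the inequality of Hua, Saghin and Xia between entropy, center exponent and unstable volume growth [HSX];
- Saghin's computation of volume growth from a nondegenerate closed form [S];
- Katok's horseshoe theorem [K], in Gelfert's version for $C^1$ maps with a dominated splitting [G].

The first can be replaced by the bound $h_{top}(f)\ge h(A)$ and the variational principle. The second has $C^1$ variants and refinements [S, HHW]; see also [Z]. The shortest route I know in the literature still needs an entropy inequality, the volume growth computation and the horseshoe theorem. Their proofs in [S, G] use fake foliations, estimates on iterated unstable disks and their boundaries, and nonuniformly hyperbolic rectangles.

### What is new

The contribution is a proof that needs none of these four theorems.

**For part 1**, we record the center-stable coordinate of a point at time $0$ and its strong unstable coordinate at time $n$. This is a diffeomorphism onto a flat torus whose volume is a determinant. Packing balls in that torus bounds the entropy. This replaces both the entropy inequality and the volume growth computation.

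**For part 2**, we write down sets that are hyperbolic by definition, and estimate their entropy in the linear factor. Orbits are shadowed only for $A$, never for $f$.

Several ideas are borrowed. Lemma 1 carries transversality from one diffeomorphism to a nearby one by iterating, as Potrie did for foliations [P] and Roldán for forms [R]. Coordinates mixing initial and final data go back to Shilnikov [Sh]. Bounding entropy by packing is classical and also underlies [S]. Concatenating typical orbit segments is standard [K, EKW].

## 2. Conventions and standard facts

Since $f_{*,k}=\bigwedge^kA$, its spectral radius is the product of the $k$ largest moduli of eigenvalues of $A$. Hence
$$h_H(f)=\log\operatorname{sp}(f_{*,u})=h(A).$$
Replacing $(f,A)$ by $(f^{-1},A^{-1})$ preserves the hypotheses and all entropies, and changes each index $i$ to $d-i$. So **we assume $\lambda^c_A>0$**.

For $g\in\mathsf{PH}^0_A$ write $E_g=E^{ss}_g\oplus E^c_g$ and $F_g=E^{uu}_g$. Then $u=\dim F_g+1$. Put
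$$\chi=\log\big|\det A|_{F_A}\big|=h(A)-\lambda^c_A .$$
Let $\varphi(x)=\log\|Df|_{E^c_f(x)}\|$, a continuous function. Since the center is one-dimensional,
$$J_n(x):=\|Df^n|_{E^c_f(x)}\|=\exp\sum_{0\le i<n}\varphi(f^ix),$$
and the center exponent of an ergodic measure $\mu$ is $\int\varphi\,d\mu$.

The symbol $\lesssim$ denotes inequality up to a constant factor independent of points, vectors and times. The definition of partial hyperbolicity and compactness give
$$\theta_n(g):=\sup_x\|Dg^n|_{E_g(x)}\|\,\big\|(Dg^n|_{F_g(x)})^{-1}\big\|\longrightarrow0, \tag{2.1}$$
$$\|Df^n|_{E_f(x)}\|\lesssim J_n(x),\qquad \|Df^{-n}|_{F_f(x)}\|\lesssim1\qquad(n\ge0). \tag{2.2}$$

For a map $T$ of the torus, let $\operatorname{dist}^T_n(x,y)=\max_{0\le k<n}\operatorname{dist}(T^kx,T^ky)$. A set is *$(n,r)$-separated* for $T$ if its points are at mutual $\operatorname{dist}^T_n$-distance at least $r$.

We use Birkhoff's theorem, ergodic decomposition, the fact that entropy does not increase under factors, and the following standard facts.

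**(F1)** The bundles $E_g$ and $F_g$ depend continuously on $g$, uniformly on $\mathbb T^d$ [BDV, Appendix B].

**(F2)** For ergodic $\mu$,
$$h_\mu(f)=\lim_{r\to0}\limsup_{n\to\infty}\tfrac1n\log N(n,r),$$
where $N(n,r)$ is the least number of $\operatorname{dist}^f_n$-balls of radius $r$ covering a set of measure greater than $1/2$ [K, Theorem 1.1]. This formula is the definition of entropy used in [R].

**(F3)** There is a continuous surjection $H:\mathbb T^d\to\mathbb T^d$ with $H\circ f=A\circ H$ [F]. Its lift is $\lim_n(A^{-n}\pi^+\tilde f^n+A^n\pi^-\tilde f^{-n})$, where $\tilde f$ lifts $f$ and $\pi^\pm$ are the unstable and stable projections of $A$.

**(F4)** The linear map $A$ has the following properties [KH].

- Haar measure $m$ is mixing, and $h_m(A)=h(A)$.
- For each $\rho>0$, every bi-infinite pseudo-orbit with small enough jumps stays within $\rho$ of a true orbit.
- For small $r$, a $\operatorname{dist}^A_n$-ball of radius $r$ has measure $\lesssim e^{-nh(A)}$. Indeed, it lifts into a translate of $\{v:|v|\le r,\ |A^{n-1}v|\le r\}$.

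## 3. Proof of part 1

Let $q:\mathbb R^d\to E_A$ and $p:\mathbb R^d\to F_A$ be the projections of the splitting $\mathbb R^d=E_A\oplus F_A$. They commute with $A$. A lift $\tilde g$ of any $g\in\mathsf{PH}^0_A$ satisfies $\tilde g(x+z)=\tilde g(x)+Az$ for $z\in\mathbb Z^d$.

Call a pair of $C^1$ maps $Q:\mathbb R^d\to E_A$ and $P:\mathbb R^d\to F_A$ *adapted to $g$* if:

- $Q(x+z)=Q(x)+qz$ and $P(x+z)=P(x)+pz$ for all $z\in\mathbb Z^d$;
- at every point, $DQ$ is injective on $E_g$ and $DP$ is injective on $F_g$.

The derivatives $DQ$ and $DP$ are periodic. So they are bounded, and the injectivity is uniform.

**Lemma 1.** *Every $g\in\mathsf{PH}^0_A$ has an adapted pair.*

*Proof.* Suppose that $(Q,P)$ is adapted to $g$, and that $g'\in\mathsf{PH}^0_A$ satisfies
$$E_g\cap F_{g'}=E_{g'}\cap F_g=\{0\}\quad\text{at every point.} \tag{3.1}$$
We claim that for large $k$ the pair
$$Q'=A^k\circ Q\circ\tilde g^{-k},\qquad P'=A^{-k}\circ P\circ\tilde g^{k}$$
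is adapted to $g'$. The first condition is immediate.

The bundle $\ker DP$ is complementary to $F_g$, so it is the graph of a bounded bundle map $\Gamma:E_g\to F_g$. Hence $\ker DP'=Dg^{-k}(\ker DP)$ is the graph of a map of norm at most $\theta_k(g)\|\Gamma\|$. By (2.1) it tends uniformly to $E_g$, so for large $k$ it meets $F_{g'}$ trivially. In the same way $\ker DQ'$ tends uniformly to $F_g$ and eventually meets $E_{g'}$ trivially. This proves the claim.

Condition (3.1) is symmetric in $g$ and $g'$, and by (F1) it holds for all $g'$ near $g$. So having an adapted pair is a locally constant property on the connected space $\mathsf{PH}^0_A$. It holds at $A$, with the pair $(q,p)$. ∎

Fix a pair adapted to $f$, and define
$$\Phi_n=Q+P\circ\tilde f^{\,n}:\mathbb R^d\to\mathbb R^d,\qquad M_n(x)=\max_{0\le k\le n}J_k(x)\ge1 .$$

**Lemma 2.** *There is $C>0$ such that, for all large $n$, all $x$ and all vectors $v$,*
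$$|Df^k(x)v|\le C\,M_n(x)\,|D\Phi_n(x)v|\qquad(0\le k\le n).$$

*Proof.* Write $Df^k(x)v=e_k+w_k$ with $e_k\in E_f$ and $w_k\in F_f$, and put $t=|D\Phi_n(x)v|$. The components of $D\Phi_n(x)v$ in $E_A$ and $F_A$ are $DQ(e_0+w_0)$ and $DP(e_n+w_n)$. Both have norm $\lesssim t$. Since the pair is adapted,
$$|e_0|\lesssim t+|w_0|,\qquad |w_n|\lesssim t+|e_n|. \tag{3.2}$$
The second inequality, with (2.1) and (2.2), gives
$$|w_0|\le\big\|(Df^n|_{F_f(x)})^{-1}\big\|\,|w_n|\lesssim t+\theta_n(f)\,|e_0|.$$
Substitute this in the first. Since $\theta_n(f)\to0$, we get $|e_0|\lesssim t$ for all large $n$. Now (2.2) and (3.2) give, for $0\le k\le n$,
$$|e_k|\lesssim M_n(x)\,t,\qquad |w_k|\lesssim|w_n|\lesssim t+|e_n|\lesssim M_n(x)\,t .\qquad∎$$

Put $L_n=q+A^np$. Then $\Phi_n(x+z)=\Phi_n(x)+L_nz$ for $z\in\mathbb Z^d$, so $\Phi_n$ induces a map
$$\Phi_n:\mathbb T^d\longrightarrow T_n:=\mathbb R^d/L_n\mathbb Z^d$$
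which is an isomorphism on fundamental groups. For large $n$, Lemma 2 with $k=0$ shows that this map is a local diffeomorphism. By compactness it is a covering, and therefore **a diffeomorphism**.

The flat torus $T_n$ has volume $|\det L_n|=e^{n\chi}$. Its injectivity radius is bounded below independently of $n$, because $L_n^{-1}=q+A^{-n}p$ is bounded.

**Proposition 3.** *If $\mu$ is ergodic and $\int\varphi\,d\mu\le0$, then $h_\mu(f)\le\chi$.*

*Proof.* Fix $a>0$. Let $r>0$ be so small that $|\varphi(x)-\varphi(y)|\le a$ whenever $\operatorname{dist}(x,y)\le r$. By Birkhoff's theorem, $\frac1n\log M_n\to0$ almost everywhere. So for large $n$ the set $G_n=\{M_n\le e^{an}\}$ has measure greater than $1/2$. Let $S$ be a maximal $(n,r)$-separated subset of $G_n$ for $f$. Then $N(n,r)\le\#S$.

Let $x\ne y$ be points of $S$, and let $\ell$ be the distance from $\Phi_n(x)$ to $\Phi_n(y)$ in $T_n$. Pull back a shortest geodesic by $\Phi_n$ to get a path from $x$ to $y$. Stop this path at the first point where $\operatorname{dist}^f_n(x,\cdot)=r$, and call the result $\gamma$.

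By the choice of $r$, we have $M_n\le e^{an}M_n(x)\le e^{2an}$ along $\gamma$. Some iterate $f^k\gamma$ with $0\le k<n$ has length at least $r$. Integrating Lemma 2 along $\gamma$ gives
$$r\le Ce^{2an}\ell .$$

Thus the open balls of radius $\delta_n=re^{-2an}/(2C)$ about the points of $\Phi_n(S)$ are disjoint. For large $n$ they are embedded Euclidean balls. Comparing volumes,
$$\#S\cdot\delta_n^{\,d}\lesssim e^{n\chi}.$$
Hence $\limsup_n\frac1n\log N(n,r)\le\chi+2ad$ for all small $r$. Apply (F2) and let $a\to0$. ∎

Now let $\mu$ be as in part 1. Then $h_\mu(f)>h(A)-\lambda^c_A=\chi$, so its center exponent is positive by Proposition 3. Its exponents along $E^{uu}_f$ are positive, and those along $E^{ss}_f$ are negative. So $\mu$ is hyperbolic of index $\dim F_f+1=u$. This proves part 1.

## 4. Proof of part 2

For $n\ge1$ define
$$X_n=\{x: J_n(f^{jn}x)\ge2\ \text{ for all } j\in\mathbb Z\},\qquad \Lambda_n=\bigcup_{0\le i<n}f^i(X_n).$$
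The set $\Lambda_n$ is compact and $f$-invariant, and $E^c_f$ is uniformly expanded on it. So it is a hyperbolic set whose unstable bundle $E^c_f\oplus E^{uu}_f$ has dimension $u$. It remains to prove that
$$h_{top}(f|\Lambda_n)\ge h(A)-O(1/n)\qquad(n\to\infty). \tag{4.1}$$

Let $\nu_n(y)=\frac1n\sum_{0\le i<n}\delta_{A^iy}$. We metrize weak convergence of probability measures by
$$W(\nu,\nu')=\sup\Big\{\Big|\int\psi\,d\nu-\int\psi\,d\nu'\Big| : \psi\text{ is 1-Lipschitz}\Big\}.$$
Then $W(\nu_n(y),\nu_n(y'))\le\operatorname{dist}^A_n(y,y')$.

**Lemma 4.** *There is $\rho>0$ such that, for all $n\ge1/\rho$ and all $x$,*
$$W(\nu_n(Hx),m)\le2\rho\quad\Longrightarrow\quad J_n(x)\ge2 .$$

*Proof.* Otherwise there are $n_j\to\infty$ and points $x_j$ with $\nu_{n_j}(Hx_j)\to m$ and $J_{n_j}(x_j)<2$. Let $\mu$ be a limit point of the measures $\frac1{n_j}\sum_{0\le i<n_j}\delta_{f^ix_j}$. Then $\mu$ is $f$-invariant, $H_*\mu=m$, and $\int\varphi\,d\mu\le0$.

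Since $m$ is ergodic, almost every ergodic component of $\mu$ projects to $m$. So some component $\mu'$ satisfies both $H_*\mu'=m$ and $\int\varphi\,d\mu'\le0$. But then $h_{\mu'}(f)\ge h_m(A)=h(A)>\chi$, contradicting Proposition 3. ∎

*Proof of (4.1).* Lemma 4 remains true if $\rho$ is decreased. So we may assume that the volume bound in (F4) holds for radius $3\rho$. Choose a ball $U\subset\mathbb T^d$ so small that pseudo-orbits of $A$ with jumps at most $\operatorname{diam}U$ are shadowed within $\rho$. Put
$$Y_n=\{y\in U\cap A^{-n}U : W(\nu_n(y),m)\le\rho\}.$$
By mixing and Birkhoff's theorem, $m(Y_n)\to m(U)^2>0$.

Let $S_n$ be a maximal $(n,3\rho)$-separated subset of $Y_n$ for $A$. The $\operatorname{dist}^A_n$-balls of radius $3\rho$ about its points cover $Y_n$. By (F4) there is $c>0$ such that, for all large $n$,
$$\#S_n\ge c\,e^{nh(A)} .$$

Fix such an $n\ge1/\rho$, and take any sequence $(y_j)_{j\in\mathbb Z}$ in $S_n$. Concatenate the orbit segments $y_j,Ay_j,\dots,A^{n-1}y_j$. Both $A^ny_j$ and $y_{j+1}$ lie in $U$, so shadowing gives a point $y$ with
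$$\operatorname{dist}^A_n(A^{jn}y,\,y_j)\le\rho\qquad(j\in\mathbb Z).$$
In particular $W(\nu_n(A^{jn}y),m)\le2\rho$ for all $j$. Choose $x$ with $Hx=y$. Lemma 4, applied to each $f^{jn}x$, shows that $x\in X_n$. Hence $y\in H(\Lambda_n)$.

If two sequences differ at some $j$ with $0\le j<k$, their shadowing points are at $\operatorname{dist}^A_{kn}$-distance at least $3\rho-2\rho=\rho$. So for every $k$, the compact $A$-invariant set $H(\Lambda_n)$ contains a $(kn,\rho)$-separated set of $(\#S_n)^k$ points. Therefore
$$h_{top}(f|\Lambda_n)\ \ge\ h_{top}\big(A|H(\Lambda_n)\big)\ \ge\ \frac1n\log\#S_n\ \ge\ h(A)+\frac{\log c}{n}.\qquad∎$$

Taking $\Lambda=\Lambda_n$ with $n$ large proves part 2 and completes the proof of the theorem.
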